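\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\tS}{\widetilde{S}}

\begin{document}

\title{Injectivity and surjectivity of the asymptotic Borel map:\\
elementary proofs for arbitrary weight sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jim\'enez-Garrido, Sanz and Schindl showed that, in Carleman ultraholomorphic classes in sectors,
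an index $\om(\M)$ of the weight sequence $\M$ governs the injectivity of the asymptotic Borel map
and, if $\M$ is strongly regular, Thilliez's index $\ga(\M)$ governs its surjectivity. We give short
proofs of both results which use only basic complex analysis and Stirling's formula. An infinite
product is flat in the sector of critical opening, a lacunary series prevents surjectivity in wide
sectors, and a series with incomplete Gamma functions as cut-off factors gives it in narrow ones.
The proofs work for every weight sequence. They also show that in the two classes with uniform
estimates the map is never surjective for the opening $\pi\ga(\M)$.
\end{abstract}

\section{Introduction}

In 1916, J.~F.~Ritt~\cite{Ritt} realized an arbitrary formal power series as the asymptotic
expansion of a holomorphic function in a sector, by multiplying each term by a convergence factor.
Such a function is never unique. Both facts may fail if the $n$-th remainder is required to be
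bounded by $CA^nM_n|z|^n$ for a given sequence $\M=(M_n)_{n}$, and the outcome then depends on the
opening $\pi\ga$ of the sector $S_\ga$. For $M_n=n!^{\alpha}$, Watson's Lemma gives uniqueness if
$\ga>\alpha$, and the Borel--Ritt--Gevrey theorem gives existence if $\ga\le\alpha$, the estimates
being required on proper bounded subsectors (see~\cite{Ramis,Balser}).

For a general weight sequence one considers three classes,
$\cA_\M(S_\ga)\subseteq\tA^u_\M(S_\ga)\subseteq\tA_\M(S_\ga)$. They are defined, respectively, by
bounds for the derivatives, by uniform asymptotics and by nonuniform asymptotics, and the Borel map
$\tB$ assigns to each of their elements its expansion (Section~\ref{sectPrelim} has the
definitions). Injectivity in the first two classes was characterized by
B.~Rodr\'{\i}guez-Salinas~\cite{Salinas} and S.~Mandelbrojt~\cite{Mandelbrojt}. For strongly regular
$\M$, V.~Thilliez~\cite{Thilliez} proved surjectivity when $\ga<\ga(\M)$. J.~Jim\'enez-Garrido,
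J.~Sanz and G.~Schindl~\cite{JSS} then settled injectivity in the third class, and proved that
Thilliez's bound is optimal. The following statement contains their main results.

\begin{theo}\label{main}
Let $\M$ be a weight sequence and $\ga>0$.
\begin{enumerate}[(a)]
\item For any sectorial region $G_\ga$ of opening $\pi\ga$, $\tB$ is injective in $\tA_\M(G_\ga)$ if
and only if $\ga>\om(\M)$.
\item In each of $\cA_\M(S_\ga)$ and $\tA^u_\M(S_\ga)$, $\tB$ is surjective if and only if
$\ga<\ga(\M)$. In $\tA_\M(S_\ga)$ it is surjective if $\ga<\ga(\M)$, and it is not if $\ga>\ga(\M)$.
\item $\tB$ is not bijective in any of the three classes in $S_\ga$.
\end{enumerate}
\end{theo}

Parts (a) and (c) are \cite[Thm.~3.15, Cor.~3.16 and Thm.~3.17]{JSS}. Part (b) appears in
\cite[Thm.~4.17 and Cor.~4.19]{JSS} for strongly regular $\M$, with the case $\ga=\ga(\M)$ left
open when this number is irrational. The earlier proofs depend on the following tools.

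\begin{enumerate}[(i)]
\item The flat function for $\ga=\om(\M)$ comes from an idea of Sanz~\cite{Sanz}. One majorizes the
function associated with $\M$ by means of a proximate order, and then applies the theorems of
L.~S.~Maergoiz~\cite{Maergoiz} on analytic proximate orders.
\item For the necessity in (b), integral transforms carry the problem to ultradifferentiable classes,
where theorems of H.-J.~Petzsche~\cite{Petzsche} and of J.~Schmets and M.~Valdivia~\cite{SV} apply.
This only detects the integer part of $\ga$, so a ramification follows, which needs moderate growth.
In~\cite{JSS2}, Borel and Laplace transforms of arbitrary order reduce the hypothesis to derivation
closedness.
\item The sufficiency in (b) rests on flat functions with two-sided estimates, combined with
Whitney-type extension~\cite{Thilliez} or with a truncated Laplace-like transform~\cite{LMS,JMSS}.
Alternatively~\cite{JSS2}, it follows from A.~Debrouwere's solution of a Stieltjes moment
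problem~\cite{Debrouwere}. These four proofs assume at least derivation closedness; for later
developments see~\cite{Miguel}.
\item Part (c) uses the theorems of Mandelbrojt and Rodr\'{\i}guez-Salinas, and a separate estimation
of a Laplace transform.
\end{enumerate}

Our purpose is to prove Theorem~\ref{main} without any of them. In Section~\ref{sectInj} the flat
function is written down as a product, and uniqueness is obtained from one application of the
maximum principle, Lemma~\ref{lemmaMax}. In Section~\ref{sectSurj} the same lemma shows that a
lacunary series lies outside the range of $\tB$ when the opening is too large, and a series of
Ritt's type solves the problem when $\ga<\ga(\M)$. Part (c) is then immediate. The origin of each
idea is indicated where it is used. As far as we know, (b) is new in this generality. It confirms
the part of the conjecture in \cite[Remark~4.20]{JSS} which concerns the two uniform classes.

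\section{Preliminaries}\label{sectPrelim}

\subsection{Notation}

Let $\N_0=\{0,1,2,\dots\}$, and let $\mathcal R$ be the Riemann surface of the logarithm. For
$\ga,r>0$ put
$$
S_\ga=\{z\in\mathcal R:|\arg z|<\pi\ga/2\},\qquad S(\ga,r)=\{z\in S_\ga:|z|<r\}.
$$
A \emph{sectorial region} $G_\ga$ is a connected open subset of $S_\ga$ which contains, for each
$\beta\in(0,\ga)$, some $S(\beta,r)$. Other bisecting directions reduce to this one by a rotation.
Empty sums equal $0$ and empty products equal $1$.

\subsection{Sequences and growth indices}

Throughout, $\M=(M_p)_{p\in\N_0}$ is a \emph{weight sequence}: its terms are positive, $M_0=1$, and
the quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. Nothing else is assumed.
A positive sequence $(c_p)$ is \emph{almost increasing} if, for some $a\ge1$, $c_p\le ac_n$ whenever
$p\le n$. In this case $\ell_p=\inf_{n\ge p}c_n$ is nondecreasing and $c_p/a\le\ell_p\le c_p$.
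The two indices, with values in $[0,\infty]$, are
$$
\om(\M)=\liminf_{p\to\infty}\frac{\log m_p}{\log p},\qquad
\ga(\M)=\sup\Big\{\delta\ge0:\Big(\frac{m_p}{(p+1)^\delta}\Big)_{p}\text{ is almost increasing}\Big\}.
$$
For $\delta$ in the last set, $m_p/(p+1)^\delta$ is bounded away from $0$, so $\ga(\M)\le\om(\M)$.
Moreover,
\begin{equation}\label{eqOmega}
\sum_{p=0}^\infty m_p^{-1/\beta}\quad\text{converges if $0<\beta<\om(\M)$, and diverges if $\beta>\om(\M)$.}
\end{equation}
The first assertion is clear. For the second, if the series converges then by monotonicity
$p\,m_p^{-1/\beta}$ is bounded by its sum, whence $\om(\M)\ge\beta$.

We need a counterpart of \eqref{eqOmega} for $\ga(\M)$. It is known (see~\cite{JSSind}), and we
include a proof.

\begin{lemma}\label{lemmaIndex}
If $\beta>0$ and $\beta\ge\ga(\M)$, then
$\displaystyle\limsup_{q\to\infty}\frac1q\sum_{k\ge2q}\Big(\frac{m_q}{m_k}\Big)^{1/\beta}=\infty$,
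where the sums are allowed to be infinite.
\end{lemma}

\begin{proof}
Suppose not, and put $b_k=m_k^{-1/\beta}$ and $t_q=\sum_{k\ge q}b_k<\infty$. Since
$b_q+\dots+b_{2q-1}\le qb_q$, there is $\eps\in(0,1)$ with $\eps t_q\le qb_q$ for all $q\ge1$. Then
$$
t_{q+1}=t_q-b_q\le(1-\eps/q)\,t_q\le(1+1/q)^{-\eps}\,t_q,
$$
so $q^\eps t_q$ is nonincreasing. For $1\le p\le n/2$ and $h=\lceil n/2\rceil$ it follows that
$$
(n/2)^{1+\eps}b_n\le h^\eps t_h\le p^\eps t_p\le\eps^{-1}p^{1+\eps}b_p .
$$
The inequality between the outer terms also holds for $n/2<p\le n$, because $b_n\le b_p$. Hence
$(m_p/(p+1)^{\beta(1+\eps)})_p$ is almost increasing, contrary to $\beta\ge\ga(\M)$.
\end{proof}

\subsection{Ultraholomorphic classes and the Borel map}

Given a holomorphic function $f$ and a series $\widehat f=\sum a_pz^p$, write
$R_n(z)=f(z)-\sum_{p<n}a_pz^p$. We call $\widehat f$ the \emph{uniform $\M$-asymptotic expansion} of
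$f$ in a sector $T$ if, for some $C,A>0$,
\begin{equation}\label{eqAsymp}
|R_n(z)|\le CA^nM_n|z|^n,\qquad z\in T,\ n\in\N_0 .
\end{equation}
The functions having such an expansion form $\tA^u_\M(T)$. The class $\tA_\M(G_\ga)$ consists of the
$f$ holomorphic in $G_\ga$ which, for some $\widehat f$, satisfy \eqref{eqAsymp} in each bounded
sector $T$ whose closure in $\mathcal R$ lies in $G_\ga$, with constants depending on $T$. Each such
$T$ lies in some $S_\beta$ with $\beta<\ga$, and for each $\beta<\ga$ some $S(\beta,r)$ is such a $T$.

The Banach spaces $\cA_{\M,A}(S_\ga)$, of holomorphic functions, and $\C[[z]]_{\M,A}$, of formal
series, are defined by the norms
$$
\|f\|_{\M,A}=\sup_{z\in S_\ga,\ n\in\N_0}\frac{|f^{(n)}(z)|}{A^nn!M_n},\qquad
|\widehat f|_{\M,A}=\sup_{p\in\N_0}\frac{|a_p|}{A^pM_p}.
$$
Their unions over $A>0$ are $\cA_\M(S_\ga)$ and $\C[[z]]_\M$. By \eqref{eqAsymp},
$a_p=\lim_{z\to0}R_p(z)/z^p$ in $T$, so $f$ determines $\widehat f$, and $\widehat f\in\C[[z]]_\M$.
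The \emph{asymptotic Borel map} is the linear map $\tB f=\widehat f$, always with target
$\C[[z]]_\M$, and $f$ is \emph{flat} if $\tB f=0$. The next facts are standard (cf.~\cite{Balser}).

\begin{prop}\label{propClasses}
\begin{enumerate}[(i)]
\item $\cA_\M(S_\ga)\subseteq\tA^u_\M(S_\ga)\subseteq\tA_\M(S_\ga)$.
\item If $0<\ga<\beta$, there is $d_0=d_0(\ga,\beta)\ge1$ such that \eqref{eqAsymp} in $S_\beta$
implies $\|f\|_{\M,d_0A}\le C$ in $S_\ga$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If all the derivatives of $f$ are bounded, they have limits at the vertex, and Taylor's formula
on the segment from $0$ to $z$ gives the first inclusion. The second is obvious.

(ii) Take $\eps\in(0,1)$ such that the closed disc with center $z$ and radius $\eps|z|$ lies in
$S_\beta$ for all $z\in S_\ga$. Cauchy's estimate for $R_n^{(n)}=f^{(n)}$ in this disc gives the
result with $d_0=(1+\eps)/\eps$.
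\end{proof}

Following~\cite{JSS}, the sets of those $\ga>0$ for which $\tB$ is surjective in $\cA_\M(S_\ga)$,
$\tA^u_\M(S_\ga)$ and $\tA_\M(S_\ga)$ are denoted by $S_\M$, $\tS^u_\M$ and $\tS_\M$, and called
\emph{surjectivity intervals}. By (i), $S_\M\subseteq\tS^u_\M\subseteq\tS_\M$.

\section{Injectivity: the generalized Watson's Lemma}\label{sectInj}

Products of the form $\prod_p(1+w/m_p)$ are a classical tool in quasianalyticity
(see~\cite{Mandelbrojt,Komatsu}). After ramification they require the series in \eqref{eqOmega} to
converge, which may fail at the critical opening. The remedy is to give each factor its own order of
ramification.

\begin{theo}\label{theoFlat}
Let $\ga$ be a real number with $0<\ga\le\om(\M)$. There is a holomorphic function $F$ without zeros
in $S_\ga$ such that, for each $\beta\in(0,\ga)$ and some $C_\beta>0$,
$$
|F(z)|\le C_\beta M_n|z|^n,\qquad z\in S_\beta,\ n\in\N_0 .
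$$
\end{theo}

\begin{proof}
We first choose numbers $\ga_p\in[\ga/2,\ga)$ with
$$
\lim_{p\to\infty}\ga_p=\ga,\qquad \sum_{p=0}^\infty m_p^{-1/\ga_p}<\infty .
$$
To do so, let $\delta_j=\ga j/(j+1)$. By \eqref{eqOmega} there are $0=p_1<p_2<\cdots$ with
$\sum_{p\ge p_j}m_p^{-1/\delta_j}\le2^{-j}$ for $j\ge2$, and we put $\ga_p=\delta_j$ for
$p_j\le p<p_{j+1}$. Now define
$$
F(z)=\prod_{p=0}^\infty(1+\zeta_p)^{-\ga_p},\qquad \zeta_p=(m_pz)^{-1/\ga_p}.
$$
In $S_\ga$ we have $|\arg\zeta_p|<\pi$, so the factors (principal powers) are holomorphic and do not
vanish. Since $\sum|\zeta_p|$ converges locally uniformly, the same is true of $F$.

Let $z\in S_\beta$. If $\ga_p\ge\beta$, then $\Re\zeta_p\ge0$, and so
$|1+\zeta_p|\ge\max(1,|\zeta_p|)$. For the finitely many remaining $p$ we have
$|\arg\zeta_p|\le\pi\beta/\ga<\pi$, and the same lower bound holds up to the factor
$\cos(\pi\beta/(2\ga))>0$. As $\max(1,|\zeta_p|)^{-\ga_p}=\min(1,m_p|z|)$, we obtain
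\[
|F(z)|\le C_\beta\prod_{p=0}^\infty\min(1,m_p|z|)\le C_\beta\prod_{p<n}(m_p|z|)=C_\beta M_n|z|^n.
\qedhere
\]
\end{proof}

The next lemma is a finite, quantitative form of the uniqueness theorem in
\cite[Sect.~2.4]{Mandelbrojt}. The polynomial $1+w+w^2$ takes the place of the customary Poisson
integral.

\begin{lemma}\label{lemmaMax}
Let $u$ be holomorphic in $S(\beta,r)$, and let $B>0$ and $0<\lambda_1\le\dots\le\lambda_N$ satisfy
$$
|u(z)|\le B\lambda_1\cdots\lambda_n|z|^n,\qquad z\in S(\beta,r),\ 0\le n\le N .
$$
Then, for $0<x<2^{-\beta}r$,
$$
|u(x)|\le B\prod_{k=1}^N(1+s_k)^{-\beta/2},\qquad\text{where } s_k=\tfrac12(\lambda_kx)^{-1/\beta}.
$$
\end{lemma}

\begin{proof}
For $\Re w\ge0$ the point $z(w)=x\,(2/(1+w))^\beta$ lies in $S(\beta,r)$, and
$\lambda_k|z(w)|=(s_k|1+w|)^{-\beta}$. Take for $n$ the number of indices $k$ with $s_k|w|>1$. Since
$|1+w|\ge|w|$, the hypothesis gives
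$$
|u(z(w))|\le B\prod_{k=1}^N\max(1,s_k|w|)^{-\beta}.
$$
The polynomial $Q(w)=1+w+w^2$ has no zeros in $\Re w>-1/2$, and
$$
|Q(w)|\le3\max(1,|w|)^2,\qquad |Q(iy)|=(1-y^2+y^4)^{1/2}\le\max(1,|y|)^2\quad(y\in\mathbb R).
$$
Therefore $\Phi(w)=u(z(w))\prod_{k=1}^NQ(s_kw)^{\beta/2}$ is holomorphic and bounded in $\Re w\ge0$,
and $|\Phi|\le B$ on the imaginary axis. The maximum principle for bounded functions in a half-plane
gives $|\Phi(1)|\le B$. Finally, $z(1)=x$ and $Q(s_k)\ge1+s_k$.
\end{proof}

We can now prove Theorem~\ref{main}(a).

\begin{coro}\label{coroWatson}
$\tB$ is injective in $\tA_\M(G_\ga)$ if and only if $\ga>\om(\M)$.
\end{coro}

\begin{proof}
If $\ga\le\om(\M)$, the function $F$ of Theorem~\ref{theoFlat} restricts to a nontrivial flat
function in $G_\ga$. Otherwise choose $\beta$ with $\om(\M)<\beta<\ga$. A flat $f\in\tA_\M(G_\ga)$
satisfies $|f(z)|\le CA^nM_n|z|^n$ in some $S(\beta,r)$, so Lemma~\ref{lemmaMax} applies with
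$\lambda_k=Am_{k-1}$ and any $N$. By \eqref{eqOmega}, $\sum s_k=\infty$. Letting $N\to\infty$ we get
$f(x)=0$ for $0<x<2^{-\beta}r$, and so $f\equiv0$.
\end{proof}

\section{Surjectivity intervals}\label{sectSurj}

\subsection{Wide sectors: a lacunary series}

The necessary conditions in \cite{Petzsche,SV} are found by studying functions with a single nonzero
derivative at the origin. We imitate this with one series whose nonzero terms are far apart, so that
no functional analysis is needed. Sparse series are also a familiar device for disproving
surjectivity in quasianalytic classes, see for instance~\cite{ES}.

\begin{theo}\label{theoGap}
Let $\beta>0$ and $\beta\ge\ga(\M)$. There is a series in $\C[[z]]_\M$ which is not the uniform
$\M$-asymptotic expansion of any function in any sector $S(\beta,r)$.
\end{theo}

\begin{proof}
By Lemma~\ref{lemmaIndex} there are positive integers $q_j$ with $q_{j+1}>2q_j$ and
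\begin{equation}\label{eqBlocks}
\sum_{2q_j\le k<q_{j+1}}\Big(\frac{m_{q_j}}{m_k}\Big)^{1/\beta}>j\,q_j,\qquad j\ge1 .
\end{equation}
Indeed, choose each $q_j$ so that the sum over all $k\ge2q_j$ exceeds $jq_j$ and, if $j\ge2$, so
large that $q_j>2q_{j-1}$ and \eqref{eqBlocks} holds for $j-1$. Consider
$$
\widehat f=\sum_{j=1}^\infty M_{2q_j}z^{2q_j}\in\C[[z]]_\M ,
$$
and suppose that some $f$ satisfies \eqref{eqAsymp} in $S(\beta,r)$. We may assume $C,A\ge1$.

Fix $j$, and write $q=q_j$ and $p=2q$. Because of the gaps in $\widehat f$,
$$
R_q=R_p,\qquad R_n(z)=R_p(z)-M_pz^p\quad(p<n\le q_{j+1}).
$$
Put $u(z)=1-R_p(z)/(M_pz^p)$. Then $|u|\le1+CA^p$, and $u(z)=-R_n(z)/(M_pz^p)$ for
$p<n\le q_{j+1}$. Hence
\begin{equation}\label{eqUpper}
|u(z)|\le2CA^p\prod_{p\le k<n}(Am_k|z|),\qquad z\in S(\beta,r),\ p\le n\le q_{j+1}.
\end{equation}
Let $x=2CA/m_q$, which is less than $2^{-\beta}r$ if $j$ is large. Since $M_p\ge M_qm_q^q$,
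$$
|1-u(x)|=\frac{|R_q(x)|}{M_px^p}\le C\Big(\frac{A}{m_qx}\Big)^q=\frac{C}{(2C)^q}\le\frac12 .
$$
By \eqref{eqUpper}, Lemma~\ref{lemmaMax} applies with $B=2CA^p$ and the numbers $Am_k$,
$p\le k<q_{j+1}$. Here
$$
s_k=\kappa\,(m_q/m_k)^{1/\beta}\le1,\qquad \kappa=\tfrac12(2CA^2)^{-1/\beta},
$$
and $\kappa$ does not depend on $j$. From $1+s\ge e^{s/2}$ on $[0,1]$ and \eqref{eqBlocks} we deduce
$$
\frac12\le|u(x)|\le2CA^{2q_j}\exp\Big(-\frac{\beta\kappa}{4}\,j\,q_j\Big).
$$
The right-hand side tends to $0$ as $j\to\infty$, a contradiction.
\end{proof}

\subsection{Narrow sectors: extension operators}

Written term by term, the truncated Laplace transform in the Borel--Ritt--Gevrey theorem
(see~\cite{Balser}) multiplies $a_pz^p$ by an incomplete Gamma function. We keep this Gevrey kernel
for every $\M$, but truncate each term at a different point. Cut-off factors whose scale depends on
$p$ are those of Ritt's method~\cite{Ritt} and, for ultradifferentiable classes, of
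Petzsche's~\cite{Petzsche}. For strongly regular sequences the statement is
\cite[Thm.~3.2.1]{Thilliez}.

\begin{theo}\label{theoExt}
Let $0<\ga<\ga(\M)$. There is $d\ge1$ such that, for each $A>0$, some continuous linear map
$E_A\colon\C[[z]]_{\M,A}\to\cA_{\M,dA}(S_\ga)$ satisfies $\tB(E_A\widehat f)=\widehat f$ for all
$\widehat f\in\C[[z]]_{\M,A}$.
\end{theo}

\begin{proof}
Choose $\ga<\beta<\delta$ such that $(m_p/(p+1)^\delta)_p$ is almost increasing, and a nondecreasing
sequence $(\ell_p)$ lying between two positive multiples of it. Put
$$
L_p=\ell_0\cdots\ell_{p-1},\qquad \Gamma_p=\Gamma(\delta(p+1)).
$$
By the monotonicity of $(\ell_p)$ and by Stirling's formula, respectively, we have for some $H\ge1$
\begin{equation}\label{eqL}
\ell_p^{\,n-p}\le L_n/L_p,\qquad H^{-p-1}M_p\le\Gamma_pL_p\le H^{p+1}M_p,\qquad n,p\in\N_0 .
\end{equation}
Given $\widehat f=\sum a_pz^p\in\C[[z]]_{\M,A}$, set $\rho=2HA$ and
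$$
f(z)=\sum_{p=0}^\infty a_pz^pg_p(z),\qquad
g_p(z)=\frac1{\Gamma_p}\int_0^{\zeta_p}t^{\delta(p+1)-1}e^{-t}\,dt,\qquad
\zeta_p=(\rho\,\ell_pz)^{-1/\delta},
$$
integrating along a segment. Each $g_p$ is holomorphic in $S_\delta$. Let $e_{p,n}=g_p$ if $p\ge n$
and $e_{p,n}=g_p-1$ if $p<n$, so that $R_n(z)=\sum_pa_pz^pe_{p,n}(z)$ wherever the series converges.

Let $z\in S_\beta$ and $c=\cos(\pi\beta/(2\delta))>0$. On the ray from $0$ through $\zeta_p$ we have
$|e^{-t}|\le e^{-c|t|}$, and by Cauchy's theorem the integral along the whole ray equals $\Gamma_p$.
Thus $\Gamma_pe_{p,n}$ is, up to sign, the integral over the part $|t|\le|\zeta_p|$ of the ray if
$p\ge n$, and over the part $|t|\ge|\zeta_p|$ if $p<n$. In both cases
$|t|^{\delta(p-n)}\le|\zeta_p|^{\delta(p-n)}=(\rho\,\ell_p|z|)^{n-p}$ on the path. With
$K=c^{-\delta}$, and using \eqref{eqL}, we get
\begin{align*}
|z^pe_{p,n}(z)|
&\le\frac{(\rho\,\ell_p)^{n-p}|z|^n}{\Gamma_p}\int_0^\infty s^{\delta(n+1)-1}e^{-cs}\,ds
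=K^{n+1}(\rho\,\ell_p)^{n-p}\,\frac{\Gamma_n}{\Gamma_p}\,|z|^n\\
&\le K^{n+1}\rho^{n-p}H^{n+p+2}\,\frac{M_n}{M_p}\,|z|^n .
\end{align*}
Multiply by $|a_p|\le|\widehat f|_{\M,A}A^pM_p$ and sum over $p$. Since $AH/\rho=1/2$, the result is
$$
\sum_{p=0}^\infty|a_pz^pe_{p,n}(z)|\le D\,|\widehat f|_{\M,A}\,(DA)^nM_n|z|^n,\qquad D=2KH^2 .
$$
For $n=0$ the same estimates show that the series defining $f$ converges uniformly in $S_\beta$. For
general $n$ they give \eqref{eqAsymp} in $S_\beta$. By Proposition~\ref{propClasses}(ii), the linear
map $E_A\widehat f=f|_{S_\ga}$ has the required properties with $d=d_0D$.
\end{proof}

\subsection{Consequences}

The two corollaries below are parts (b) and (c) of Theorem~\ref{main}. As usual, $(0,\infty]$ is to
be read as $(0,\infty)$.

\begin{coro}\label{coroIntervals}
$S_\M=\tS^u_\M=(0,\ga(\M))$, and $(0,\ga(\M))\subseteq\tS_\M\subseteq(0,\ga(\M)]$.
\end{coro}

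\begin{proof}
Theorem~\ref{theoExt} gives $(0,\ga(\M))\subseteq S_\M\subseteq\tS^u_\M\subseteq\tS_\M$. If
$\ga\ge\ga(\M)$, Theorem~\ref{theoGap} with $\beta=\ga$ shows that $\ga\notin\tS^u_\M$. If
$\ga>\ga(\M)$, the same theorem with $\ga(\M)<\beta<\ga$ shows that $\ga\notin\tS_\M$.
\end{proof}

\begin{coro}
$\tB$ is not bijective in $\cA_\M(S_\ga)$, $\tA^u_\M(S_\ga)$ or $\tA_\M(S_\ga)$ for any $\ga>0$.
\end{coro}

\begin{proof}
Surjectivity in $\tA_\M(S_\ga)$ implies $\ga\le\ga(\M)\le\om(\M)$, and then injectivity fails by
Corollary~\ref{coroWatson}. Surjectivity in one of the other classes implies $\ga<\om(\M)$. Apply
Theorem~\ref{theoFlat} in $S_{\ga'}$, where $\ga<\ga'<\om(\M)$. By Proposition~\ref{propClasses},
$F$ restricts to a nontrivial flat function in $\cA_\M(S_\ga)\subseteq\tA^u_\M(S_\ga)$.
\end{proof}

\begin{rema}
Let $0<\ga(\M)<\infty$. Whether $\ga(\M)\in\tS_\M$ in general is decided neither in~\cite{JSS} nor
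here. It is true when $\M$ admits a nonzero proximate order~\cite[Thm.~6.1 and Remark~4.11]{Sanz}.
It is also true when the supremum defining $\ga(\M)$ is attained: one may then take $\delta=\ga(\M)$
in the proof of Theorem~\ref{theoExt}, and the function $f$ built there does not depend on $\beta$.
\end{rema}

\end{document}
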